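\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Cl{\mathrm{Cl}}
\def\Int{\mathrm{Int}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\Z{\mathcal{Z}}
\def\wpc{weakly pseudocompact}

\begin{document}
\title[Weak pseudocompactness in $\omega$-narrow groups]
{Weak pseudocompactness in $\omega$-narrow groups, Cartesian products and function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
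Dorantes-Aldama and Shakhmatov showed that \wpc\ precompact groups are pseudocompact. We extend their theorem to $\omega$-narrow groups. If such a group $G$ is $G_\delta$-dense in a compact space $K$, then the Raikov completion of $G$ maps continuously onto $K$; hence $G$ is compact as soon as it is Raikov complete or realcompact. A non-compact $\omega$-narrow group has a \wpc\ power exactly when it is not Raikov complete and embeds into a product of Polish groups with all countable projections closed. The weight of the group always serves as the exponent, and this bound is sharp.

The spaces $\R^{\omega_1}$ and $\N^{\omega_1}$ are not \wpc, whereas the $\Sigma$-product of uncountably many real lines is. For a uniform ultrafilter $u$ on an uncountable cardinal $\kappa$, the space $C_p(\kappa\cup\{u\})$ is \wpc\ if and only if $u$ is regular.
\end{abstract}

\maketitle

{\em Spaces are non-empty and Tychonoff, and topological groups are Hausdorff.}

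We write $\N$ for the natural numbers and $\R$ for the real line. Countable sets may be finite, while the weight $w(X)$ is always taken to be infinite. The preimage of $A$ under $f$ is $f^{\leftarrow}(A)$, and $\varrho G$ is the Raikov completion of a group $G$. The subgroup of $\R^\kappa$ formed by the points with countable support is $\Sigma(\kappa)$.

For $X\subseteq\prod_{i\in I}H_i$ and $J\subseteq I$, let $\pi_J$ be the projection onto $\prod_{i\in J}H_i$, and let $X_J=\pi_J(X)$. A set $A\subseteq X$ {\em depends on\/} $J$ if $A=X\cap\pi_J^{\leftarrow}(\pi_J(A))$.

\section{Introduction}

The following notion is due to S.~Garc\'ia-Ferreira and A.~Garc\'ia-M\'aynez \cite{GG}.

\begin{definition}
A set $X\subseteq Y$ is {\em $G_\delta$-dense\/} in $Y$ if it meets all non-empty $G_\delta$-subsets of $Y$. The $G_\delta$-dense subspaces of compact spaces are called {\em \wpc}.
\end{definition}

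Confirming a conjecture of M.~Tkachenko, A.~Dorantes-Aldama and D.~Shakhmatov \cite[Theorem 4.4]{DS} proved that a precompact group is \wpc\ if and only if it is pseudocompact. Later, T.~Banakh and O.~Hryniv \cite{BH} showed that every Choquet group, and so every \wpc\ group, is $G_\delta$-dense in its Raikov completion. For a precompact group this condition is also sufficient, since the completion is compact. It gives no information about a complete group such as $\R^{\omega_1}$.

A group is {\em $\omega$-narrow\/} (or $\omega$-bounded in Guran's sense) if it is covered by countably many translates of any neighbourhood of the identity. By Guran's theorem \cite{Gu}, these are precisely the subgroups of products of separable metric groups. Questions 11.5 and 11.8 of \cite{DS} ask how much of the precompact theorem survives in this class, and whether its \wpc\ members are precompact. The literal answer to the second question is negative. Indeed, non-Lindel\"of locally pseudocompact spaces are \wpc\ (see the proof of \cite[Proposition 3.7]{DS} for a reference), so the product of the integers with a non-compact pseudocompact group is a counterexample. This leaves the following problem.

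\begin{question}\label{q:main}
Which $\omega$-narrow groups are \wpc? In particular, is $\R^{\omega_1}$ \wpc? Can a space $C_p(X)$ be \wpc?
\end{question}

Products and function spaces have been studied from this point of view in \cite{Eck,OT,DRT}; see also the survey \cite{DOT}. We know of no earlier solution of either special case. We settle both. We also answer Question \ref{q:main} completely for Raikov complete groups, and up to taking a power for all $\omega$-narrow groups. For a single incomplete group we obtain an exact criterion (Theorem \ref{thm:onto}), but not an internal one. Theorem \ref{thm:ultra} shows that any internal criterion would have to detect regularity of ultrafilters.

Section \ref{sec:rep} introduces Polish representable groups. The results are stated in Section \ref{sec:main} and applied to function spaces in Section \ref{sec:Cp}. Necessary conditions for weak pseudocompactness are found in Sections \ref{sec:open} and \ref{sec:nec}. The compactifications are constructed in Sections \ref{sec:towers} and \ref{sec:comp}. Section \ref{sec:sharp} deals with sharpness, and Section \ref{sec:questions} lists what remains open.

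\section{Polish representable groups}\label{sec:rep}

We use the following standard facts; see \cite{AT,BK}. The Raikov completion of a separable metric group is Polish, and products of Polish groups are Raikov complete. A continuous surjective homomorphism between Polish groups is open. A subgroup of a Polish group containing a dense $G_\delta$-subset of that group is the whole group.

\begin{definition}
A subspace $X$ of a product $\prod_{i\in I}H_i$ of separable metric spaces {\em has open projections\/} if $\pi_J:X\to X_J$ is open for every countable $J\subseteq I$.
\end{definition}

In this situation we fix a countable base $\B_i$ of each $H_i$. A {\em $J$-box\/} is the intersection of $X$ with finitely many sets $\pi_{\{i\}}^{\leftarrow}(V)$, where $i\in J$ and $V\in\B_i$. A {\em box\/} is an $I$-box. If $J$ is countable, then there are countably many $J$-boxes, they depend on $J$, and their images form a base of $X_J$. The next lemma is of a well-known kind.

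\begin{lemma}\label{lem:factor}
If $X$ has open projections and $\varphi:X\to\R$ is continuous, then $\varphi=\psi\circ\pi_J$ for some countable $J$ and some continuous $\psi:X_J\to\R$.
\end{lemma}
\begin{proof}
For rational $a$, let $U_a=\{x:\varphi(x)<a\}$ and $V_a=\{x:\varphi(x)>a\}$. Closing off in countably many steps, we find a countable $J$ such that, whenever a $J$-box $B$ meets some $V_a$, the set $B\cap V_a$ contains a non-empty $J$-box. Suppose that the open set $\pi_J(U_a)\cap\pi_J(V_a)$ is non-empty. It then contains $\pi_J(B)$ for a non-empty $J$-box $B$. This box meets $V_a$, so $B\cap V_a$ contains a non-empty $J$-box $B'$. But $\pi_J(B')\subseteq\pi_J(U_a)$, so $B'$ meets $U_a$, which is impossible. Thus $\varphi$ is constant on the fibres of $\pi_J$. The induced function $\psi$ is continuous because $\pi_J$ is open.
\end{proof}

\begin{definition}
A {\em Polish representation\/} of a topological group $G$ is an embedding of $G$, as a topological subgroup, into a product $\prod_{i\in I}H_i$ of Polish groups such that $G_J$ is closed in $\prod_{i\in J}H_i$ for every countable $J\subseteq I$. If one exists, we call $G$ {\em Polish representable}.
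\end{definition}

We may always assume that $H_i=G_{\{i\}}$ for all $i$. Keeping only the coordinates used by a base of boxes of size at most $w(G)$, we may also assume that $|I|\le w(G)$.

\begin{lemma}\label{lem:rep}
Let $G\subseteq\prod_{i\in I}H_i$ be a Polish representation. Then:
\begin{itemize}
\item[(i)] $G$ has open projections;
\item[(ii)] $G$ is $G_\delta$-dense in $\varrho G$;
\item[(iii)] every continuous map from $G$ to $\R$, or to a compact space, extends continuously over $\varrho G$.
\end{itemize}
\end{lemma}
\begin{proof}
For countable $J\subseteq J'$, the homomorphism $G_{J'}\to G_J$ is a surjection of Polish groups, so it is open. This gives (i). The group $\varrho G$ is the closure of $G$ in the product, so $\pi_J(\varrho G)=G_J$ for all countable $J$. This gives (ii) and, by Lemma \ref{lem:factor}, also (iii) for $\R$. For a compact range, embed it into a power of $\R$.
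\end{proof}

\begin{remark}\label{rem:rep}
(i) A precompact group is Polish representable if and only if it is pseudocompact. Necessity follows from Lemma \ref{lem:rep}(iii). Sufficiency holds because pseudocompact metric spaces are compact.

(ii) A dense subgroup $G$ of a product $H$ of separable metric groups $H_i$ is Polish representable if and only if all $H_i$ are Polish and $G$ is $G_\delta$-dense in $H$. Necessity follows from Lemma \ref{lem:rep}(ii), as $\varrho G=\prod_i\varrho H_i$. For sufficiency, note that all countable projections of $G$ are onto.

Thus, in these two classes, Polish representability can be added to the equivalent conditions of \cite[Theorems 4.4 and 4.6]{DS}.
\end{remark}

\section{Main results}\label{sec:main}

We begin by identifying the compactifications that witness weak pseudocompactness.

\begin{theorem}\label{thm:onto}
For an $\omega$-narrow group $G$ and a compactification $K$ of $G$, the following are equivalent:
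\begin{itemize}
\item[(i)] $G$ is $G_\delta$-dense in $K$;
\item[(ii)] $G$ is Polish representable, and the identity map of $G$ extends to a continuous map of $\varrho G$ {\em onto\/} $K$.
\end{itemize}
\end{theorem}

By Remark \ref{rem:rep}(i), this contains Tkachenko's conjecture. The surjectivity in (ii) is automatic for precompact groups, but in general it is the main point. Since a realcompact Polish representable group equals its completion by Lemma \ref{lem:rep}(iii), we get:

\begin{corollary}\label{cor:complete}
A \wpc\ $\omega$-narrow group that is Raikov complete or realcompact is compact.
\end{corollary}

There is a local version, and also one that needs no group structure.

\begin{theorem}\label{thm:local}
A Raikov complete group with an open $\omega$-narrow subgroup is \wpc\ if and only if it is either compact, or locally compact and not $\sigma$-compact.
\end{theorem}

\begin{theorem}\label{thm:product}
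A product of separable metric spaces is \wpc\ if and only if it is compact. In particular, $\R^\kappa$ and $\N^\kappa$ are not \wpc\ for any $\kappa\ge1$.
\end{theorem}

Theorem \ref{thm:product} is proved in Section \ref{sec:open}, and Theorems \ref{thm:onto} and \ref{thm:local} in Section \ref{sec:nec}.

So a non-compact \wpc\ $\omega$-narrow group must be Polish representable and incomplete. After passing to a power, there is no further obstruction.

\begin{theorem}\label{thm:power}
For an $\omega$-narrow group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G^\kappa$ is \wpc\ for some cardinal $\kappa\ge1$;
\item[(ii)] $G^\kappa$ is \wpc\ for every $\kappa\ge w(G)$;
\item[(iii)] either $G$ is compact, or $G$ is Polish representable and not Raikov complete.
\end{itemize}
\end{theorem}

Example \ref{ex:sharp} shows that the exponent $w(G)$ is best possible for every weight above $\omega_1$.

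\begin{theorem}\label{thm:factor}
For an $\omega$-narrow group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G\times W$ is \wpc\ for some space $W$;
\item[(ii)] $G\times\Sigma(\kappa)$ is \wpc\ for every uncountable $\kappa\ge w(G)$;
\item[(iii)] $G$ is Polish representable.
\end{itemize}
\end{theorem}

These two theorems are proved in Section \ref{sec:comp}. Taking the trivial group in the second, we obtain:

\begin{corollary}\label{cor:sigma}
The space $\Sigma(\kappa)$ is \wpc\ for every uncountable $\kappa$.
\end{corollary}

The group $\Sigma(\omega_1)$ is $\R$-factorizable by Lemma \ref{lem:factor}. Hence a \wpc\ $\R$-factorizable group need not even be locally precompact, and its completion need not be \wpc.

\section{Applications to $C_p$-theory}\label{sec:Cp}

Let $C_p(X,G)$ be the subspace of $G^X$ consisting of the continuous maps, and let $C_p(X)=C_p(X,\R)$. The space $X$ is {\em $b_G$-discrete\/} if its countable subsets are discrete and every $G$-valued map on such a subset extends continuously over $X$. If $G$ is metric and $C_p(X,G)$ is dense in $G^X$, this is equivalent to $G_\delta$-density of $C_p(X,G)$ in $G^X$ \cite[Proposition 4.6]{DRT}. Theorem \ref{thm:power} and Remark \ref{rem:rep}(ii) now give:

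\begin{corollary}
Suppose that $G$ is a separable metric group and $C_p(X,G)$ is dense in $G^X$. Then $C_p(X,G)^\kappa$ is \wpc\ for some $\kappa\ge1$ if and only if $G$ is Polish, $X$ is $b_G$-discrete, and either $G$ is compact or $C_p(X,G)\ne G^X$. For $G=\R$, this happens exactly when $X$ is $b_\R$-discrete but not discrete.
\end{corollary}

The space $C_p(X)$ itself can be \wpc. If $X$ is the one-point Lindel\"ofication of a discrete space of size $\omega_1$, then $C_p(X)\cong\R\times\Sigma(\omega_1)$, and Theorem \ref{thm:factor} applies. For other spaces with one non-isolated point the situation is more delicate.

For an ultrafilter $u$ on $\kappa$, let $X_u=\kappa\cup\{u\}$, where the points of $\kappa$ are isolated and the neighbourhoods of $u$ are the sets $A\cup\{u\}$ with $A\in u$. Recall that $u$ is {\em uniform\/} if all its members have size $\kappa$. It is {\em regular\/} if it contains a point-finite family indexed by $\kappa$.

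\begin{theorem}\label{thm:ultra}
Let $u$ be a uniform ultrafilter on an uncountable cardinal $\kappa$. Then $C_p(X_u)$ is \wpc\ if and only if $u$ is regular.
\end{theorem}

The proof is in Section \ref{sec:sharp}. All uniform ultrafilters on $\omega_1$ are regular if $V=L$ \cite{Pr}, and this consistently fails, relative to large cardinals \cite{FMS}. So, granted the consistency of these cardinals, ZFC does not decide whether all the spaces $C_p(X_u)$ with $\kappa=\omega_1$ are \wpc.

\section{Spaces with open projections: Proof of Theorem \ref{thm:product}}\label{sec:open}

All our negative results rest on the next theorem.

\begin{theorem}\label{thm:tool}
Suppose that $X\subseteq H=\prod_{i\in I}H_i$ has open projections and is $G_\delta$-dense in a locally compact space $K$. For every $p\in K$ there is $y\in\Cl_H(X)$ such that $W\cap U\cap X\neq\emptyset$ for all neighbourhoods $W$ of $p$ in $K$ and $U$ of $y$ in $H$. Consequently, if $X$ is closed in $H$, then $X=K$.
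\end{theorem}

\begin{proof}
Let $\Z$ be the family of compact zero-sets of $K$. It contains a neighbourhood base at each point and is closed under intersections of sequences. Each non-empty $Z\in\Z$ meets $X$, and $Z\cap X$ depends on a countable set by Lemma \ref{lem:factor}.

For boxes $A$ and $B$, write $A\lhd B$ if for {\em every\/} countable $J\subseteq I$ there is $C\in\Z$ such that
\begin{equation}\label{eq:lhd}
C\cap X\subseteq B\quad\text{and}\quad\pi_J(A)\subseteq\pi_J(C\cap X).
\end{equation}
If \eqref{eq:lhd} holds for $J$, then it holds for all subsets of $J$.

\begin{claim}\label{cl:cover}
Every box $B$ is covered by countably many boxes $A$ with $A\lhd B$.
\end{claim}
\begin{proof}
For each box $A$ for which $A\lhd B$ fails, fix a countable set $J(A)$ witnessing the failure. Closing off, choose a countable $J$ such that $J(A)\subseteq J$ for all such $J$-boxes $A$. Let $x\in B$, and take a neighbourhood $C\in\Z$ of $x$ with $C\cap X\subseteq B$. As $\pi_J$ is open on $X$, some $J$-box $A\ni x$ satisfies \eqref{eq:lhd}. If $A\lhd B$ failed, then \eqref{eq:lhd} would hold for $J(A)\subseteq J$, contrary to the choice of $J(A)$. So the $J$-boxes $A$ with $A\lhd B$ cover $B$.
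\end{proof}

Call a family $\G$ of boxes {\em admissible\/} if $Z\cap X\cap\bigcap\G'\ne\emptyset$ whenever $p\in Z\in\Z$ and $\G'\subseteq\G$ is countable. Call it {\em finitely admissible\/} if this holds for finite $\G'$. Call it {\em supported\/} if for every $B\in\G$ there is $A\in\G$ with $A\lhd B$.

\begin{claim}\label{cl:adm}
A finitely admissible supported family $\G$ is admissible.
\end{claim}
\begin{proof}
Let $p\in Z\in\Z$ and $B_n\in\G$ for $n\in\N$. Pick $A_n\in\G$ with $A_n\lhd B_n$, and a countable $J_0$ on which $Z\cap X$ and all $A_n$ depend. Given $J_n$, choose $C_n\in\Z$ satisfying \eqref{eq:lhd} for $A_n$, $B_n$ and $J_n$. Then choose a countable $J_{n+1}\supseteq J_n$ on which $C_n\cap X$ depends.

Fix $m\in\N$. The set $A=Z\cap A_0\cap\dots\cap A_m$ is non-empty and depends on $J_0$. Take $x_0\in A$. Suppose that $n\le m$ and $x_n\in A\cap\bigcap_{k<n}C_k$. Since $x_n\in A_n$, there is $x_{n+1}\in C_n\cap X$ with $\pi_{J_n}(x_{n+1})=\pi_{J_n}(x_n)$. The set $A\cap\bigcap_{k<n}C_k$ depends on $J_n$, so it contains $x_{n+1}$ too. In the end we have $x_{m+1}\in Z\cap C_0\cap\dots\cap C_m$.

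By compactness, $Z\cap\bigcap_nC_n$ is a non-empty member of $\Z$. It therefore contains a point of $X$, and this point lies in $Z\cap\bigcap_nB_n$.
\end{proof}

\begin{claim}\label{cl:add}
If $\G$ is admissible, $B\in\G\cup\{X\}$ and $\U$ is a countable cover of $B$ by boxes, then $\G\cup\{A\}$ is admissible for some $A\in\U$.
\end{claim}
\begin{proof}
Otherwise, for each $A\in\U$ there are $Z_A\in\Z$ containing $p$ and a countable $\G_A\subseteq\G$ with $Z_A\cap A\cap\bigcap\G_A=\emptyset$. By admissibility, some point of $B$ lies in all $Z_A$ and in all members of all $\G_A$. No $A\in\U$ contains this point, a contradiction.
\end{proof}

The empty family is finitely admissible and supported, and both properties pass to unions of chains. Let $\G$ be a maximal family with these two properties. It is admissible by Claim \ref{cl:adm}.

We show that $\G$ meets every countable cover $\U$ of $X$ by boxes. By Claim \ref{cl:add}, there is $B_0\in\U$ with $\G\cup\{B_0\}$ admissible. Claims \ref{cl:cover} and \ref{cl:add} then yield boxes $B_{n+1}\lhd B_n$ such that every $\G\cup\{B_0,\dots,B_n\}$ is admissible. The family $\G\cup\{B_n:n\in\N\}$ is finitely admissible and supported, so $B_0\in\G$ by maximality.

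In particular, for $i\in I$ and $n\in\N$ there is $B_{i,n}\in\G$ whose projection to $H_i$ has diameter less than $2^{-n}$. By admissibility, $\bigcap_nB_{i,n}$ contains a point; let $y_i$ be its $i$th coordinate. Every neighbourhood $U$ of $y=(y_i)_{i\in I}$ contains a finite intersection of the sets $B_{i,n}$. Hence $U\cap X$ meets every $Z\in\Z$ containing $p$, and $y$ is as required.

If $X$ is closed in $H$, then $y\in X$. The points $y$ and $p$ have no disjoint neighbourhoods in $K$, so $p=y\in X$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:product}}]
Apply Theorem \ref{thm:tool} with $X=H$ and $K$ compact.
\end{proof}

\section{Finding a Polish representation: Proofs of Theorems \ref{thm:onto} and \ref{thm:local}}\label{sec:nec}

The closing-off step in the next proof follows the idea of the factorization theorem in \cite[Section 8]{DS}. The additional point is that arbitrary countable diagonal products of the resulting homomorphisms still have Polish images.

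\begin{proposition}\label{prop:nec}
Let $G$ be an $\omega$-narrow group. If $G\times W$ is $G_\delta$-dense in a locally compact space $K$ for some space $W$, then $G$ is Polish representable.
\end{proposition}
\begin{proof}
Fix $w\in W$. For every non-empty open $V\subseteq G$, choose a compact zero-set $C_V$ of $K$ whose interior meets $V\times\{w\}$ and whose trace on $G\times W$ lies in $V\times W$. Then $V^*=\{g\in G:(g,w)\in\Int_K(C_V)\}$ is a non-empty open subset of $V$. By compactness and $G_\delta$-density,
\begin{equation}\label{eq:star}
\text{if $\{V_n^*:n\in\N\}$ has the finite intersection property, then $\textstyle\bigcap_nV_n\ne\emptyset$.}
\end{equation}

Consider continuous homomorphisms $f$ of $G$ onto separable metric groups. By Guran's theorem, the preimages of open sets under these maps form a base of $G$. Call $f$ {\em good\/} if $f(G)$ has a base $\B_f$ of non-empty sets such that, for each $B\in\B_f$, the set $(f^{\leftarrow}(B))^*$ contains $f^{\leftarrow}(B')$ for some non-empty open $B'\subseteq f(G)$. Necessarily $B'\subseteq B$.

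Every such homomorphism $g_0$ factors through a good one. Indeed, given $g_n$, fix a countable base of non-empty sets in $g_n(G)$. For each member $B$, choose a homomorphism $g_B$ such that $(g_n^{\leftarrow}(B))^*$ contains the preimage of a non-empty open subset of $g_B(G)$. Let $g_{n+1}$ be the diagonal product of $g_n$ and all these $g_B$. The diagonal product of all $g_n$ is good, since the preimages of the chosen bases form a base of its image.

So there are good homomorphisms $f_i$ $(i\in I)$ whose diagonal product embeds $G$ into $\prod_{i\in I}H_i$, where $H_i=\varrho(f_i(G))$. Fix a metric on each $H_i$. Call an open set $O\subseteq H_i$ {\em $k$-small\/} if $f_i^{\leftarrow}(O)\subseteq(f_i^{\leftarrow}(B))^*$ for some $B\in\B_{f_i}$ of diameter less than $2^{-k}$. As $f_i$ is good, the union $D_{i,k}$ of the $k$-small sets is dense in $H_i$. Thus $D_i=\bigcap_kD_{i,k}$ is a dense $G_\delta$-subset of $H_i$. For countable $J\subseteq I$, let $L_J$ be the closure of $G_J$ in $\prod_{i\in J}H_i$.

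\begin{claim}\label{cl:D}
If $y\in L_J$ and $y_i\in D_i$ for all $i\in J$, then $y\in G_J$.
\end{claim}
\begin{proof}
For $i\in J$ and $k\in\N$, choose a $k$-small set $O_{i,k}\ni y_i$ with witness $B_{i,k}$. Since $y\in L_J$, the sets $f_i^{\leftarrow}(O_{i,k})$ have the finite intersection property. By \eqref{eq:star}, there is $g\in G$ with $f_i(g)\in B_{i,k}$ for all $i\in J$ and all $k$. Moreover, $O_{i,k}\cap f_i(G)\subseteq B_{i,k}$, so $y_i$ lies in the closure of $B_{i,k}$. Therefore $f_i(g)=y_i$ for all $i\in J$.
\end{proof}

For $J=\{i\}$, the claim gives $D_i\subseteq f_i(G)$, so $f_i(G)=H_i$. For any countable $J$ and $i\in J$, the homomorphism $L_J\to H_i$ is therefore onto, and hence open. So the preimage of $D_i$ is a dense $G_\delta$-subset of $L_J$. By Claim \ref{cl:D}, the subgroup $G_J$ contains the intersection of these preimages. It follows that $G_J=L_J$.
\end{proof}

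\begin{proof}[{\bf Proof of Theorem \ref{thm:onto}}]
(i)$\Rightarrow$(ii) Proposition \ref{prop:nec} provides a Polish representation of $G$. By Lemma \ref{lem:rep}, $G$ has open projections, and its identity map extends to a continuous $f:\varrho G\to K$. Given $p\in K$, take $y\in\varrho G$ as in Theorem \ref{thm:tool}. If $W\ni p$ and $W'\ni f(y)$ are open in $K$, then $W$ meets $f^{\leftarrow}(W')\cap G=W'\cap G$. Hence $f(y)=p$.

(ii)$\Rightarrow$(i) The preimage of a non-empty $G_\delta$-subset of $K$ is a non-empty $G_\delta$-subset of $\varrho G$. It meets $G$ by Lemma \ref{lem:rep}(ii).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:local}}]
Let $G$ be Raikov complete and $G_\delta$-dense in a compact space $K$, and let $N$ be an open $\omega$-narrow subgroup. Then $N$ is Raikov complete and $G_\delta$-dense in an open set $K'\subseteq K$. By Proposition \ref{prop:nec}, $N$ has a Polish representation, in which it is closed. Theorem \ref{thm:tool} gives $N=K'$, so $G$ is locally compact. If $G$ is $\sigma$-compact, then $K\setminus G$ is a $G_\delta$-set, so $G=K$. Conversely, a locally compact space that is not $\sigma$-compact is $G_\delta$-dense in its one-point compactification.
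\end{proof}

\section{Towers of open maps}\label{sec:towers}

Here we put the completions into a form suitable for constructing compactifications. Throughout the section, $\kappa$ is an infinite cardinal.

\begin{definition}
Let $q:Y'\to Y$ be a continuous surjection.
\begin{itemize}
\item[(i)] $q$ is a {\em Polish step\/} if it is open and becomes the projection under some closed embedding of $Y'$ into $Y\times H$, with $H$ a Polish space.
\item[(ii)] $q$ is a {\em real step\/} if it becomes the projection under some open embedding of $Y'$ into $Y\times\R$.
\item[(iii)] $q$ is a {\em Polish\/} (respectively, {\em real\/}) {\em $\kappa$-tower\/} if it is the map $Y_\lambda\to Y_0$ of an inverse system $\{Y_\alpha:\alpha\le\lambda\}$ with $|\lambda|\le\kappa$, in which all maps $Y_{\alpha+1}\to Y_\alpha$ are Polish (respectively, real) steps and $Y_\alpha=\varprojlim_{\beta<\alpha}Y_\beta$ for limit $\alpha$.
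\end{itemize}
A space is {\em $\kappa$-tame\/} if its map onto a point is a real $\kappa$-tower.
\end{definition}

\begin{remark}\label{rem:towers}
Both kinds of $\kappa$-towers are preserved by multiplication with an identity map, and by continuous well-ordered compositions of at most $\kappa$ maps. Hence they are preserved by products of at most $\kappa$ maps: treat the factors one after another. Also, if an open subset of $Y\times\R^m$ projects onto $Y$, then this projection is a composition of $m$ real steps.
\end{remark}

Polish towers go back to R.~Haydon \cite{Ha}, and A.~Chigogidze \cite{Ch} used spectra of this kind for $AE(0)$-groups. The next lemma is in the spirit of their work.

\begin{lemma}\label{lem:haydon}
Let $G\subseteq\prod_{i\in I}H_i$ be a Polish representation with $|I|\le\kappa$. Then the projection of $\varrho G$ onto any $G_{\{i\}}$ is a Polish $\kappa$-tower, and so is the map of $\varrho G$ onto a point.
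\end{lemma}
\begin{proof}
Identify $I$ with an ordinal $\lambda$ so that the given index is $0$. For $\alpha\le\lambda$, let $Y_\alpha$ be the closure of $G_\alpha$ in $\prod_{i<\alpha}H_i$. A point $y$ belongs to $Y_\alpha$ if and only if $\pi_S(y)\in G_S$ for all finite, equivalently all countable, $S\subseteq\alpha$. So the system is continuous at limits, $Y_0$ is a point, $Y_1=G_{\{0\}}$ and $Y_\lambda=\varrho G$.

Fix $\alpha<\lambda$. For countable $S\subseteq\alpha$ and $y\in Y_\alpha$, the set
$$M_S(y)=\{h\in H_\alpha:(\pi_S(y),h)\in G_{S\cup\{\alpha\}}\}$$
is a coset of the closed subgroup $M_S(e)$, and it decreases as $S$ grows. Since $H_\alpha$ is second countable, there is a countable $S_0$ with $M_S(e)=M_{S_0}(e)$ for all countable $S\supseteq S_0$. Then $M_S(y)=M_{S_0}(y)$ for these $S$. Consequently,
$$Y_{\alpha+1}=\{(y,h)\in Y_\alpha\times H_\alpha:(\pi_{S_0}(y),h)\in G_{S_0\cup\{\alpha\}}\}.$$
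This set is closed in $Y_\alpha\times H_\alpha$. Its projection to $Y_\alpha$ is a pullback of the open surjection $G_{S_0\cup\{\alpha\}}\to G_{S_0}$, so it is an open surjection as well.
\end{proof}

\begin{lemma}\label{lem:real}
If $q:Y'\to Y$ is a Polish $\kappa$-tower, then the map $Y'\times\R^\kappa\to Y$ given by $(y,r)\mapsto q(y)$ is a real $\kappa$-tower.
\end{lemma}
\begin{proof}
It suffices to show that $Y'\times\R^\omega\to Y$ is a real $\omega$-tower when $q$ is a single Polish step. The general case then follows by using the system $Y_\alpha\times(\R^\omega)^\alpha$ and adding $\kappa$ further copies of $\R$ at the end.

Every Polish space is homeomorphic to a closed subset of $\R^\omega$, so assume that $Y'$ is closed in $Y\times\R^\omega$. For $k\ge1$, a {\em $k$-cell\/} is a product of $k$ non-empty open intervals of length less than $1/k$. We identify it with the point of $\R^{2k}$ that lists the endpoints. Let $W_0=Y$. For $n\ge1$, let $W_n$ consist of all $(y,Q_1,\dots,Q_n)$ such that:
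\begin{itemize}
\item[(a)] each $Q_k$ is a $k$-cell, and $\Cl(Q_{k+1})\subseteq Q_k\times\R$ for $k<n$;
\item[(b)] $(v_1,\dots,v_n)\in Q_n$ for some $v$ with $(y,v)\in Y'$.
\end{itemize}
Condition (a) is open. So is (b): a small neighbourhood of $(v_1,\dots,v_n)$ lies in all cells near $Q_n$, and $q$ is open. Thus $W_{n+1}$ is open in $W_n\times\R^{2n+2}$. It projects onto $W_n$, since we can take a small cell around $(v_1,\dots,v_{n+1})$. Hence the map from $W=\varprojlim W_n$ to $Y$ is a real $\omega$-tower.

Let $(y,Q_1,Q_2,\dots)\in W$. The $j$th sides of the cells $Q_k$, $k\ge j$, have a unique common point $v_j$. It is the uniform limit of their left endpoints, so it is a continuous function on $W$. Since $Y'$ is closed, (b) gives $(y,v)\in Y'$. Write the $j$th side of $Q_k$ as $(v_j-a_{k,j},v_j+b_{k,j})$. This identifies $W$ homeomorphically with $Y'\times E$, where $E$ is the space of all arrays of positive numbers $a_{k,j},b_{k,j}$ $(1\le j\le k)$ that strictly decrease in $k$ and satisfy $a_{k,j}+b_{k,j}<1/k$.

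List the entries in order of increasing $k$, with $a_{k,j}$ before $b_{k,j}$. Each entry ranges over an interval $(0,m)$, where $m$ is a positive continuous function of the earlier entries. Dividing by these bounds gives $E\cong(0,1)^\omega\cong\R^\omega$.
\end{proof}

\begin{lemma}\label{lem:theta}
For every non-compact Polish space $H$ there is a Polish step $\theta:H^\omega\to(0,1)$.
\end{lemma}
\begin{proof}
Since $H$ has an infinite closed discrete subset, there is a continuous $g:H\to(0,1)$ with infimum $0$ and supremum $1$. Put $\theta(h)=\sum_{n\ge1}2^{-n}g(h_n)$. For any $v\in(0,1)$ we can choose $h_1$ with $2v-g(h_1)\in(0,1)$. Repeating this with $2v-g(h_1)$ in place of $v$, and so on, we obtain $h$ with $\theta(h)=v$. So $\theta$ is onto. It follows that the set of points with prescribed first $n$ coordinates is mapped onto an open interval. Every open set is a union of such sets, so $\theta$ is open. The graph of $\theta$ gives the required closed embedding.
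\end{proof}

\begin{proposition}\label{prop:tame}
Let $G$ be Polish representable and $\kappa\ge w(G)$. Then:
\begin{itemize}
\item[(i)] $\varrho G\times\R^\kappa$ is $\kappa$-tame;
\item[(ii)] if $G$ is not precompact, then $(\varrho G)^\kappa$ is $\kappa$-tame.
\end{itemize}
\end{proposition}
\begin{proof}
Item (i) follows from Lemmas \ref{lem:haydon} and \ref{lem:real}.

(ii) Let $Z=(\varrho G)^\kappa$. Some $H=G_{\{i\}}$ is non-compact. Lemmas \ref{lem:haydon} and \ref{lem:theta}, together with Remark \ref{rem:towers}, give a Polish $\kappa$-tower
$$q:Z\to H^\kappa\cong(H^\omega)^\kappa\to(0,1)^\kappa\cong\R^\kappa.$$
Put $X_n=Z^n\times\R^\kappa$ for $n\ge0$, and map $X_{n+1}$ to $X_n$ by
$$(z_1,\dots,z_{n+1},r)\mapsto(z_1,\dots,z_n,q(z_{n+1})).$$
These maps are real $\kappa$-towers by Lemma \ref{lem:real}, and $X_0=\R^\kappa$ is $\kappa$-tame. So $\varprojlim X_n\cong Z^\omega\cong Z$ is $\kappa$-tame.
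\end{proof}

\section{Constructing compactifications: Proofs of Theorems \ref{thm:power} and \ref{thm:factor}}\label{sec:comp}

When a coordinate escapes to infinity, we shall send the limit to a point missing from the given subspace. Gluing to a point of the remainder is a familiar device for topological sums; compare \cite{Eck}. Here it has to be carried out for all coordinates at once.

\begin{definition}\label{def:tameset}
Let $T$ be well ordered. A set $Y\subseteq\R^T$ is a {\em tame set\/} if $Y=\bigcap_{t\in T}O_t$, where:
\begin{itemize}
\item[(i)] $O_t$ is open in $\R^T$ and depends on $\{s:s\le t\}$;
\item[(ii)] each point of $\bigcap_{s<t}O_s$ can be moved into $O_t$ by changing only its $t$th coordinate.
\end{itemize}
\end{definition}

Every $\kappa$-tame space is homeomorphic to a tame set with $|T|\le\kappa$. Indeed, one embeds $Y_\alpha$ into $\R^\alpha$ by induction along the tower, and writes $Y_{\alpha+1}$ as the trace on $Y_\alpha\times\R$ of an open subset of $\R^{\alpha+1}$.

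Let $Y$ be a tame set containing $0$. For each $s\in T$, fix a finite $F_s\subseteq\{r:r<s\}$ and $\varepsilon_s\in(0,1]$ such that
\begin{equation}\label{eq:eps}
y\in O_s\quad\text{whenever}\quad|y_r|\le\varepsilon_s\text{ for all }r\in F_s\cup\{s\}.
\end{equation}
Suppose also that finite sets $P(s)\subseteq T$ are given such that
\begin{equation}\label{eq:P}
P(r)=P(s)\quad\text{for all }s\in T\text{ and }r\in F_s.
\end{equation}

\begin{definition}
A {\em frame\/} consists of a finite set $S\subseteq T$, the set $F=\bigcup_{s\in S}P(s)$, and open intervals $V_t$ $(t\in F)$ such that, for every $t\in F$:
\begin{itemize}
\item[(a)] $P(t)\subseteq F$;
\item[(b)] $y\in O_t$ whenever $y_r\in V_r$ for all $r\in F$ with $r\le t$.
\end{itemize}
A point $x\in Y$ is {\em framed\/} if for each neighbourhood $U$ of $x$ in $\R^T$ there is a frame such that $x\in\pi_F^{\leftarrow}(\prod_{t\in F}V_t)\subseteq U$ and $x_s\ne0$ for all $s\in S$.
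\end{definition}

\begin{lemma}\label{lem:frame}
Every $G_\delta$-dense subspace $X$ of $Y$ consisting of framed points is \wpc.
\end{lemma}
\begin{proof}
Define continuous functions $d_s:\R^T\to[0,1]$ recursively by
$$d_s(y)=\min\Bigl\{1,\ \varepsilon_s^{-1}\Bigl(|y_s|+\sum_{r\in F_s}d_r(y)\Bigr)\Bigr\}.$$
The value $d_s(y)$ is determined by the coordinates up to $s$, and
\begin{equation}\label{eq:d}
d_s(y)\ge\min\{1,|y_s|\}.
\end{equation}
For each frame and each continuous $g:\R^F\to[0,1]$ with compact support inside $\prod_{t\in F}V_t$, consider the function
$$\varphi(y)=g(\pi_F(y))\prod_{s\in S}d_s(y).$$
Let $\Phi$ be the indexed family of all these functions, and let $f:Y\to[0,1]^\Phi$ be its diagonal product. Since the points of $X$ are framed, \eqref{eq:d} shows that $\Phi$ separates points from closed sets in $X$. So $f$ is an embedding on $X$. Moreover, $f(X)$ is $G_\delta$-dense in $f(Y)$. It remains to prove that $f(Y)$ is closed in $[0,1]^\Phi$.

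Every point in the closure of $f(Y)$ is the limit of $f$ along an ultrafilter on $Y$. Fix such an ultrafilter, and take all limits below along it. Let $z_s\in[-\infty,\infty]$ be the limit of the $s$th coordinate, and let $\delta_s=\lim d_s$. Writing $\sigma_s=\sum_{r\in F_s}\delta_r$, we have
\begin{equation}\label{eq:delta}
\delta_s=\min\{1,\varepsilon_s^{-1}(|z_s|+\sigma_s)\}.
\end{equation}
If $\lim\varphi\ne0$, then $z_t\in V_t$ for all $t$ in the set $F$ belonging to $\varphi$, because $g$ has compact support. Let $D$ be the union of these sets $F$, and let
$$E=\{s\in T:P(s)\not\subseteq D\}.$$
By (a), $D\cap E=\emptyset$. By \eqref{eq:P}, $F_s\subseteq E$ for $s\in E$, and $F_s\cap E=\emptyset$ for $s\notin E$.

\begin{claim}\label{cl:y}
There is $y\in Y$ such that $y_s=d_s(y)=0$ for $s\in E$, $d_s(y)=\delta_s$ for $s\notin E$, and $y_s=z_s$ for $s\in D$.
\end{claim}
\begin{proof}
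We choose $y_s$ by recursion, securing the requirements at $s$ together with $y\in O_s$. All of these involve only coordinates up to $s$. Note that $\sum_{r\in F_s}d_r(y)=\sigma_s$ when $s\notin E$.

{\em Case 1: $s\in E$.} Put $y_s=0$. As $F_s\subseteq E$, we get $d_s(y)=0$, and $y\in O_s$ by \eqref{eq:eps}.

{\em Case 2: $s\in D$.} Put $y_s=z_s$. Then $d_s(y)=\delta_s$ by \eqref{eq:delta}. Condition (b), applied to a frame witnessing $s\in D$, gives $y\in O_s$.

{\em Case 3: $s\notin D\cup E$ and $\sigma_s<\varepsilon_s$.} By \eqref{eq:d}, $|y_r|<\varepsilon_s$ for all $r\in F_s$. Put $y_s=\min\{|z_s|,\varepsilon_s\}$. Then $y\in O_s$ by \eqref{eq:eps}, and $d_s(y)=\delta_s$ by \eqref{eq:delta}.

{\em Case 4: $s\notin D\cup E$ and $\sigma_s\ge\varepsilon_s$.} Use Definition \ref{def:tameset}(ii) to choose any $y_s$ with $y\in O_s$. Here $d_s(y)=1=\delta_s$.
\end{proof}

Take $y$ as in Claim \ref{cl:y}, and let $\varphi\in\Phi$ have associated sets $S$ and $F$. If $F\subseteq D$, then $S\cap E=\emptyset$, so
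$$\varphi(y)=g(\pi_F(z))\prod_{s\in S}\delta_s=\lim\varphi.$$
If $F\not\subseteq D$, then $\lim\varphi=0$ by the definition of $D$. In this case some $s\in S$ lies in $E$, so $\varphi(y)=0$ too. Therefore $\lim f=f(y)\in f(Y)$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $\kappa$ be infinite. For $\xi<\kappa$, let $Y_\xi$ be a $\kappa$-tame space and $h_\xi\in Y_\xi$. Then every $G_\delta$-dense subspace $X$ of $\prod_{\xi<\kappa}Y_\xi$ contained in $\prod_{\xi<\kappa}(Y_\xi\setminus\{h_\xi\})$ is \wpc.
\end{proposition}
\begin{proof}
Represent $Y_\xi$ as a tame set in $\R^{T_\xi}$, where the sets $T_\xi$ are disjoint and have size at most $\kappa$. After a translation, $h_\xi=0$. Split $\kappa$ into sets $A_n$ $(n\in\N)$ of size $\kappa$, and let $T^n=\bigcup_{\xi\in A_n}T_\xi$. Order $T=\bigcup_\xi T_\xi$ as a well-ordered sum of the $T_\xi$ in which each $T^n$ precedes $T^{n+1}$. Then $Y=\prod_\xi Y_\xi$ is a tame set in $\R^T$, and we can take $F_s\subseteq T_\xi$ for $s\in T_\xi$.

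Choose an injection $t\mapsto\xi(t)$ of $T$ into $\kappa$ sending each $T^n$ into $A_{n+1}$. Define recursively $P(s)=P(t)\cup\{t\}$ if $s\in T_{\xi(t)}$, and $P(s)=\emptyset$ if there is no such $t$. Each $P(s)$ is a finite set of predecessors of $s$. As $P$ is constant on each $T_\xi$, condition \eqref{eq:P} holds.

By Lemma \ref{lem:frame}, it suffices to show that each $x\in X$ is framed. Let $U$ be a basic neighbourhood of $x$. For every $t\in T$, choose a basic neighbourhood $U_t\subseteq O_t$ of $x$ whose finite support $E_t$ lies in $\{r:r\le t\}$. Let $F$ be the smallest set that contains the support of $U$ and includes $E_t\cup P(t)$ for each $t\in F$. Every element adds only finitely many smaller ones, so $F$ is finite by K\"onig's lemma.

For $r\in F$, choose an interval $V_r\ni x_r$ lying in the $r$th side of $U$ and of every $U_t$ with $t\in F$. For $t\in F$, the restriction of $x$ to $T_{\xi(t)}$ is non-zero, so we can pick $s(t)\in T_{\xi(t)}$ with $x_{s(t)}\ne0$. Let $S=\{s(t):t\in F\}$. Then
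$$\bigcup_{s\in S}P(s)=\bigcup_{t\in F}(P(t)\cup\{t\})=F,$$
and we have found the required frame.
\end{proof}

In the next two proofs we use that a product of $G_\delta$-dense subspaces is $G_\delta$-dense in the product.

\begin{proof}[{\bf Proof of Theorem \ref{thm:power}}]
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii) The group $G$ is Polish representable by Proposition \ref{prop:nec}. If it is Raikov complete, then so is the $\omega$-narrow group $G^\kappa$. By Corollary \ref{cor:complete}, $G^\kappa$ is compact, and hence so is $G$.

(iii)$\Rightarrow$(ii) By Lemma \ref{lem:rep}(ii), $G^\kappa$ is $G_\delta$-dense in $Y=(\varrho G)^\kappa$. If $G$ is precompact, then $Y$ is compact and we are done. Otherwise $Y$ is $\kappa$-tame by Proposition \ref{prop:tame}(ii), and there is $h\in Y\setminus G^\kappa$. Proposition \ref{prop:blocks}, with $Y_\xi=Y$ and $h_\xi=h$, shows that $(G^\kappa)^\kappa\cong G^\kappa$ is \wpc.
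\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:factor}}]
(ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) follows from Proposition \ref{prop:nec}.

(iii)$\Rightarrow$(ii) Let $Y_0=\varrho G\times\R^\kappa$, and let $Y_\xi=\R^\kappa$ for $0<\xi<\kappa$. These spaces are $\kappa$-tame by Proposition \ref{prop:tame}(i). Choose $h_\xi\in Y_\xi$ with all real coordinates equal to $1$. Since $\kappa$ is uncountable, Proposition \ref{prop:blocks} applies to the subspace $G\times\Sigma(\kappa\times\kappa)\cong G\times\Sigma(\kappa)$ of $\prod_\xi Y_\xi=\varrho G\times\R^{\kappa\times\kappa}$.
\end{proof}

\section{Sharpness of the exponent and proof of Theorem \ref{thm:ultra}}\label{sec:sharp}

\begin{lemma}\label{lem:holes}
Let $G$ be a \wpc\ dense subgroup of $\R^I$. Then there are points $h_t\in\R^I\setminus G$ $(t\in I)$ such that each neighbourhood of $0$ contains $h_t$ for all but finitely many $t$. In particular, $\{t:h_t(i)\ne0\}$ is countable for every $i\in I$.
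\end{lemma}
\begin{proof}
By Theorem \ref{thm:onto}, the identity map of $G$ extends to a continuous map $f$ of $\R^I$ onto a compactification $K$ of $G$. We first note that
\begin{equation}\label{eq:W}
\text{each neighbourhood $U\subseteq\R^I$ of a point $x\in G$ contains $f^{\leftarrow}(\Cl_K(W))$ for some open $W\ni x$ in $K$.}
\end{equation}
Indeed, assume that $U$ is closed, and take an open $W'\ni x$ in $K$ with $W'\cap G\subseteq U$. As $G$ is dense in $\R^I$, the open set $f^{\leftarrow}(W')$ lies in $U$. Now choose $W$ with $\Cl_K(W)\subseteq W'$.

Let $e_t$ be the $t$th unit vector. Choose $h_t$ so that $f(h_t)$ is a cluster point of the sequence $(f(ne_t))_{n\in\N}$. If $h_t$ were in $G$, then by \eqref{eq:W} it would be a cluster point of $(ne_t)_{n\in\N}$, which has none. So $h_t\notin G$.

Given a neighbourhood $U$ of $0$, take $W$ as in \eqref{eq:W}. For all but finitely many $t$, the neighbourhood $f^{\leftarrow}(W)$ of $0$ contains the line $\R e_t$. For these $t$ we have $f(h_t)\in\Cl_K(W)$, so $h_t\in U$.
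\end{proof}

\begin{example}\label{ex:sharp}
{\em Let $\tau>\omega_1$ and $G=\Sigma(\omega_1)\times\R^\tau$. For $\kappa\ge1$, the group $G^\kappa$ is \wpc\ if and only if $\kappa\ge\tau=w(G)$.}

Sufficiency follows from Theorem \ref{thm:power}. Let $\kappa<\tau$. Then $G^\kappa$ is dense in $\R^I$ with $|I|=\tau$, and it contains every point vanishing on a certain set $I_0$ of size $\omega_1\cdot\kappa<\tau$. Each point $h_t$ from Lemma \ref{lem:holes} would be non-zero somewhere on $I_0$. This would give $\tau\le|I_0|\cdot\omega<\tau$.
\end{example}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ultra}}]
Write $T=X_u$ and $G=C_p(X_u)\subseteq\R^T$. Since $u$ has no countable member, every real function on a countable subset of $T$ extends continuously. So $G$ is $G_\delta$-dense in $\R^T$.

Suppose that $G$ is \wpc, and take $h_t$ $(t\in T)$ from Lemma \ref{lem:holes}. The set $T'=\{t:h_t(u)=0\}$ has size $\kappa$. For $t\in T'$, discontinuity of $h_t$ gives an integer $n_t\ge1$ with
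$$A_t=\{s\in\kappa:|h_t(s)|>1/n_t\}\in u.$$
For each $n$, the family $\{A_t:n_t=n\}$ is point-finite. One of these families is infinite, so $u$ contains a decreasing sequence $(B_n)$ with empty intersection. Then $\{A_t\cap B_{n_t}:t\in T'\}$ is point-finite, and $u$ is regular.

Conversely, let $\{A_t:t\in T\}\subseteq u$ be point-finite. Define $m\in\R^T$ by $m(s)=|\{t:s\in A_t\}|$. Then $m$ tends to infinity along $u$. By recursion on $m(s)$, put
$$P(s)=\bigcup\{P(t)\cup\{t\}:s\in A_t\text{ and }m(t)<m(s)\}.$$
Each $P(s)$ is finite, and $t\in P(s)$ implies $P(t)\subseteq P(s)$. Also, $\{s\in\kappa:t\in P(s)\}\in u$ for every $t\in T$.

Regard $Y=\R^T$ as a tame set, with any well-ordering, $O_s=\R^T$, $F_s=\emptyset$ and $\varepsilon_s=1$. The translate $G-m$ is $G_\delta$-dense in $Y$. Let $x\in G-m$. Each member of $G$ is bounded on a set from $u$, so $\{s\in\kappa:x_s\ne0\}\in u$. Given a basic neighbourhood $U$ of $x$, we can therefore choose $s$ such that $x_s\ne0$ and $P(s)$ contains the support of $U$. The set $S=\{s\}$, with sufficiently small intervals around $x_t$ for $t\in P(s)$, gives a suitable frame. So $x$ is framed. By Lemma \ref{lem:frame}, $G-m$ is \wpc, and hence so is $G$.
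\end{proof}

\section{Open questions}\label{sec:questions}

Theorem \ref{thm:ultra} indicates that an answer to our first question must involve the combinatorics of neighbourhood filters.

\begin{question}
Which internal property of $X$ is equivalent to weak pseudocompactness of $C_p(X)$ itself?
\end{question}

Corollary \ref{cor:complete} fails without $\omega$-narrowness, as uncountable discrete groups show.

\begin{question}
Among the groups that are not $\omega$-narrow, which ones have a \wpc\ power?
\end{question}

\end{document}
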